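# Wide teachers bend the landscape back: BBP transitions at initialization for widths growing with the dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hessian of a quadratic two-layer network at a random initialization reveals the teacher once the number of samples per dimension crosses a Baik–Ben Arous–Péché (BBP) threshold. Annesi, Bocchi and Cammarota computed this threshold by field theory at fixed student and teacher widths $p$ and $p^*$. For $p\to\infty$ they found a discontinuous transition at $p^*(1+a)/2$, where $a$ is a parameter of the loss. We determine the transition rigorously when both widths may grow with the dimension $N$. The teacher width may be as large as $N^{1/2-\epsilon}$, or $N^{1-\epsilon}$ if the student is wide enough, and the student width has no upper bound. For $p\to\infty$, the threshold divided by $p^*$ tends to an explicit function of $p^*/p$ and $\log N/p^*$. For $p\gg p^*$, the earlier formula holds only when $p^*\ll\log N$. Once $p^*$ exceeds an explicit multiple of $\log N$, the transition is continuous and occurs at the weak recovery value $p^*/2$, for every $a>0$. We also obtain the overlap in closed form and, for wide teachers, the exact value of a lower threshold that was previously estimated by extrapolation.

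## 1 Introduction

The directions of lowest curvature of a loss landscape can carry information about a hidden signal before any training has taken place. In high dimension this information appears at a sharp sample size, where eigenvalues leave the bulk of the Hessian spectrum in a BBP transition [2]. The same mechanism underlies spectral initialization in phase retrieval [3, 4] and influences the early stages of gradient descent [5].

Annesi, Bocchi and Cammarota [1] asked how overparametrization changes this transition. They took $N\to\infty$ with $\alpha N$ samples and fixed widths, and derived self-consistent equations for the threshold $\alpha_{\rm BBP}$. Sending $p\to\infty$ afterwards gave $\alpha_{\rm BBP}=p^*(1+a)/2$, with a jump in the overlap. This reaches the weak recovery threshold $p^*/2$ of [4, 6] only as $a\to0$. Their simulations placed the discontinuous transition well below its predicted value, and they conjectured a lower threshold $\alpha_0$ at which the information disappears.

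Several works bear on this picture. Bocchi, Biroli, Cammarota and Ricci-Tersenghi [7] developed the theory of discontinuous BBP transitions. It rests on spectral edges set by extreme weights, which were studied rigorously in [8]. Krzakala, Mergny and Piccolo [9] proved a BBP transition for covariance matrices with bounded matrix weights of fixed size, going beyond [10, 11]. Block Wishart edges and network Hessians are treated in [12–14]. All these results keep the number of signal directions and the block size fixed. In [15] the number of directions diverges, but only after the dimension. Teachers that grow with $N$ appear in [6] for Bayes-optimal learning and in [16] for online SGD.

In this work the widths and the dimension diverge together. The limits do not commute: the discontinuity is caused by a few samples with unusually large labels, and a teacher with more than about $\log N$ nodes does not produce such samples. We obtain the resulting phase diagram, with proofs. The fixed-width equations of [1] follow as a special case.

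## 2 The model

We use the model of [1]. The inputs $x^1,\dots,x^M$ are independent $\mathcal N(0,I_N/N)$ vectors, and $M=\alpha N$. The rows of $W^*\in\mathbb R^{p^*\times N}$ and $W\in\mathbb R^{p\times N}$ are independent and uniform on the sphere of radius $\sqrt N$. With $h=Wx$, the outputs and the loss are

$$y=\frac{|W^*x|^2}{p^*},\qquad \hat y=\frac{|h|^2}{p},\qquad \mathcal L=\frac12\sum_{\mu=1}^M\frac{(y^\mu-\hat y^\mu)^2}{a+y^\mu},$$

where $a>0$ is fixed. We study the rescaled Hessian

$$H=\frac p2\nabla_W^2\mathcal L=\sum_\mu F^\mu\otimes x^\mu x^{\mu\top},\qquad F=cI_p+\frac2p\frac{hh^\top}{a+y},\qquad c=\frac{\hat y-y}{a+y}.\tag{1}$$

The matrix $F$ has the eigenvalue $c$ with multiplicity $p-1$, and the eigenvalue $c_1=c+2\hat y/(a+y)$. Let $P$ be the orthogonal projector onto $\mathbb R^p\otimes\operatorname{span}(W^*)$. The squared overlap of a unit vector $v$ with the teacher is $m^2(v)=|Pv|^2$.

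**Scaling assumptions.** Each width is either constant or diverges with $N$, and

$$\frac{2\alpha}{p^*}\to\tau\in(0,\infty),\qquad \frac{p^*}{p}\to r\in[0,\infty),\qquad \frac{\log N}{p^*}\to\ell\in[0,\infty].$$

For some $\epsilon\in(0,1/2)$ we require

$$p^*\le N^{1/2-\epsilon},\qquad\text{or}\qquad p^*\le N^{1-\epsilon}\ \text{ and }\ p\ge p^*\log^2N.\tag{2}$$

**The most negative weight.** Put $J(t)=t-1-\log t$ and

$$\kappa(r,\ell)=\sup\Big\{\frac{t-\hat t}{a+t}\ :\ t,\hat t>0,\quad J(t)+\frac{J(\hat t)}r\le2\ell\Big\}.\tag{3}$$

For $r=0$ we impose $\hat t=1$ and drop the second term. Thus $\kappa=0$ at $\ell=0$, and $\kappa=1$ exactly when $\ell=\infty$. We will see that $-\kappa$ is the limit of the smallest eigenvalue among all the $F^\mu$.

**Two functions.** For $0<g<1/\kappa$ we define $z(g)$ and $\theta(g)$ as follows. If $p^*$ is fixed, take independent $y\sim\chi^2_{p^*}/p^*$ and $\hat y\sim\chi_p^2/p$, and set

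$$\bar f=\frac1p\frac{c_1}{1+gc_1}+\Big(1-\frac1p\Big)\frac c{1+gc},\qquad z=-\frac1g+\alpha\,\mathbb E\bar f,\qquad \theta=\frac1g+\alpha\,\mathbb E[(y-1)\bar f].\tag{4}$$

Here $\alpha=\tau p^*/2$, and if $p\to\infty$ we read $\hat y=1$ and $1/p=0$. If $p^*\to\infty$, set

$$z=-\frac1g+\frac{\tau\,(1-(1+r)g)}{(1+a)^2}+\frac{\tau r}{1+a+2g},\qquad \theta=\frac1g-\frac\tau{1+a}.\tag{5}$$

Finally, let

$$g_-=\sup\{g<1/\kappa:z'(g)>0\},\qquad\lambda_-=z(g_-),$$

where values at $g_-$ are left limits. On $(0,g_-)$ we have $z'>0$ and $\theta'<0$, and $\theta(0^+)=+\infty$ (Appendix E).

## 3 Results

Limits of random quantities are in probability, and "w.h.p." means with probability tending to one. The proofs are in the appendices.

### 3.1 The BBP transition

**Theorem 1.** *Under the scaling assumptions, the following hold.*

*(a) If $\theta(g_-)>0$, then $\lambda_{\min}(H)\to\lambda_-$. Every unit vector with $v^\top Hv\le\lambda_-+o(1)$ has $m^2(v)\to0$.*

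*(b) If $\theta(g_-)<0$, let $g_*$ be the zero of $\theta$ in $(0,g_-)$. Then $\lambda_{\min}(H)\to\lambda_*=z(g_*)<\lambda_-$. For each $\eta>0$, w.h.p. at most $pp^*$ eigenvalues lie below $\lambda_--\eta$, and at least $(1-\eta)pp^*$ lie within $\eta$ of $\lambda_*$. Every unit vector with $v^\top Hv\le\lambda_*+o(1)$ satisfies*

$$m^2(v)\to-\frac{z'(g_*)}{\theta'(g_*)}>0.$$

At fixed widths this proves the edge, outlier and overlap equations of [1], whose Stieltjes variable is $-pg/2$. It also shows that the student's own directions create no further outliers on the left. That case is close to [9], although our weights are unbounded. The main content of the theorem concerns growing widths, where the threshold is explicit.

### 3.2 The phase diagram

The function

$$\mathsf m^2(\tau,r)=1-\frac{1+r}\tau-\frac{2r\tau}{(\tau+2)^2}\tag{6}$$

is strictly increasing in $\tau$. Let $\tau_0(r)$ be its unique zero.

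**Theorem 2.** *Suppose in addition that $p\to\infty$, and put*

$$\boxed{\ \tau_{\rm BBP}=\max\big\{\tau_0(r),\ (1+a)\,\kappa(r,\ell)\big\}.\ }\tag{7}$$

*Case (a) of Theorem 1 holds for $\tau<\tau_{\rm BBP}$, and case (b) holds for $\tau>\tau_{\rm BBP}$. If $p^*\to\infty$, the limiting squared overlap in case (b) is $\mathsf m^2(\tau,r)$.*

Thus $\alpha_{\rm BBP}\sim p^*\tau_{\rm BBP}/2$. For a diverging teacher width, the transition is discontinuous exactly when $(1+a)\kappa>\tau_0$. The squared overlap then jumps from zero to $\mathsf m^2((1+a)\kappa,r)$.

**Strong overparametrization.** Let $p\gg p^*$, so that $r=0$ and $\tau_0=1$. Let $t_\ell\ge1$ solve $J(t_\ell)=2\ell$. Then

$$\alpha_{\rm BBP}\sim\frac{p^*}2\max\Big\{1,\ (1+a)\frac{t_\ell-1}{a+t_\ell}\Big\}.\tag{8}$$

At $\ell=\infty$ this is the value $p^*(1+a)/2$ of [1], now valid however fast $p$ grows. For every finite $\ell$ it is strictly smaller. It equals $p^*/2$ precisely when $t_\ell\le2+1/a$, that is, when

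$$\lim\frac{p^*}{\log N}\ \ge\ \frac{2}{1+1/a-\log(2+1/a)}.\tag{9}$$

In this range the transition is continuous and $m^2\to1-1/\tau$. For $a=1$, the right side of (9) is about $2.22$.

**Finite overparametrization.** For $p^*\gg\log N$ the threshold is $p^*\tau_0(r)/2$, independently of $a$. We have $\tau_0(r)=1+\frac{11}9r+O(r^2)$. At equal widths, $\tau_0(1)\approx2.65$ is the real root of $\tau^3-4\tau-8$. Strong overparametrization therefore reduces the required sample size by this factor.

In the opposite regime $1\ll p^*\ll\log N$, the transition is discontinuous exactly when

$$\lim\frac p{p^*}>\frac1a\Big[1+\frac{2(1+a)^2}{(3+a)^2}\Big].\tag{10}$$

This is the wide-teacher form of the critical width $p_c(a)$, which [1] located numerically.

### 3.3 Dependence on $N$ and the threshold $\alpha_0$

In [1], $\alpha_0$ is estimated by extrapolating $m^2$ linearly to zero. It is conjectured to be a lower bound from which the observed transition drifts upward as $N$ grows. Theorem 2 gives an exact version of this picture for $p^*\to\infty$, with

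$$\alpha_0=\frac{p^*}2\,\tau_0(r).$$

The overlap curve (6) does not depend on $\ell$, and $\mathsf m$ vanishes at $\alpha_0$ as a square root. The threshold equals $\alpha_0$ for small $\ell$ and is nondecreasing in $\ell$. As $\ell\to\infty$ it tends to $\max\{\alpha_0,\ p^*(1+a)/2\}$. Increasing $N$ therefore hides part of a fixed overlap curve.

Both $\tau_0$ and $\kappa$ are nondecreasing in $r$. Hence widening the student never raises the threshold at this order.

## 4 Conclusion and Discussion

We have located the BBP transition of the Hessian at initialization for widths that grow with the dimension.

**Two mechanisms compete.** The term $\tau_0$ in (7) comes from the collective noise of all samples. The term $(1+a)\kappa$ comes from the single most extreme sample, and only this term can make the transition discontinuous.

**A logarithmically wide teacher removes the cost of the loss parameter.** Under (9), a strongly overparametrized student reaches $p^*/2$ without taking $a\to0$. We take this benchmark from [4, 6] and do not prove an information-theoretic lower bound for growing $p^*$.

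**Some regimes remain open.** We do not treat the critical point itself, students with $p\ll p^*$, teachers with $p^*\propto N$, or the conjecture on $\alpha_0$ at fixed $p^*$.

## A Resolvent Martingale Approach

We add the samples one at a time and remove a deterministic compensator, so that the resolvent is almost a martingale. The argument borrows from the barrier method [17], from resolvent flows along characteristics [18], and from the use of high resolvent powers and trace interpolation in [19, 20].

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms. Scalars in matrix relations denote multiples of the identity, and matrix errors are in operator norm. For $X$ acting on $\mathbb R^n\otimes\mathbb R^N$, $\operatorname{tr}_NX$ is the $n\times n$ matrix of normalized block traces. Constants $C$ do not depend on $N$.

We use the Hanson–Wright and Bernstein inequalities, nets, and singular value bounds from [22]. We also use the matrix Freedman inequality [21]. It applies to a symmetric $d\times d$ martingale started at zero, with increments of norm at most $\rho$ and predictable quadratic variation of norm at most $w$. Such a martingale reaches norm $u$ with probability at most $2d\exp[-u^2/(2w+2\rho u/3)]$.

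**Proposition 3.** *Fix $g,C_0>0$ and $\delta,\epsilon\in(0,1)$, and let $N/C_0\le M=\alpha N\le N^2$. Let $(x^\mu,F^\mu)$ be independent copies of $(x,F)$, where $x\sim\mathcal N(0,I_N/N)$ and $F$ is a symmetric $n\times n$ matrix with $1+gF\succeq\delta$. The matrix $F$ may depend on $x$. Put*

$$H=\sum_\mu F^\mu\otimes x^\mu x^{\mu\top},\qquad f=F(1+gF)^{-1},$$

$$B=M\,\mathbb E[f\otimes xx^\top],\qquad B_2=M\,\mathbb E[f^2\otimes xx^\top].$$

*Let $Z$ be deterministic and symmetric, set $A=B-Z$, and let $P,\Pi$ be deterministic orthogonal projectors. Assume:*

- *(A1) $n^2$, $\operatorname{rank}P$ and $\operatorname{rank}\Pi$ are at most $N^{1-\epsilon}$, and $\|Z\|,\|\alpha\mathbb Ef^2\|\le C_0$.*
- *(A2) $A\succeq\delta$ and $\|\operatorname{tr}_NA^{-1}-g\|\le N^{-\epsilon}$.*
- *(A3) $\tilde B_2:=A^{-1/2}B_2A^{-1/2}\preceq(1-\delta)/g+C_0\Pi$.*

*Then w.h.p. $H-Z\succ0$ and*

$$\operatorname{tr}_N(H-Z)^{-1}=g+o(1),\qquad P(H-Z)^{-1}P=PA^{-1}P+o(1).\tag{11}$$

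*Moreover, if $H^{(\mu)}$ omits sample $\mu$, then uniformly in $\mu$,*

$$(I_n\otimes x^\mu)^\top(H^{(\mu)}-Z)^{-1}(I_n\otimes x^\mu)=g+o(1).\tag{12}$$

### A.1 The flow

Note that $\|f\|\le C$. Define

$$U=A^{-1/2}(I_n\otimes x),\qquad Q=\mathbb E[UfU^\top],\qquad \Omega=A^{-1/2}P,\qquad \mathcal T(X)=\mathbb E[U^\top XU].$$

Since $MQ=I+A^{-1/2}ZA^{-1/2}$, we have $\|Q\|\le C/M$. The map $\mathcal T(X)=\operatorname{tr}_N(A^{-1/2}XA^{-1/2})$ is positive, and

$$\|\mathcal T(X)\|\le C\min\{\|X\|,\ \|X\|_1/N\}.\tag{13}$$

Let

$$K_t=I+\sum_{\mu\le t}\big(U^\mu F^\mu U^{\mu\top}-Q\big),\qquad G_t=K_t^{-1}.$$

Then $K_M=A^{-1/2}(H-Z)A^{-1/2}$. Set $L=N^{\epsilon/60}$ and $\iota=L^{-20}$. Call time $t$ *regular* if

$$0\prec G_t\preceq L,\qquad e_t:=\|\mathcal T(G_t)-g\|\le L^{-4},\qquad \gamma_t:=\|\mathcal T(G_t^2)\|\le2g/\delta.$$

Time zero is regular by (A2).

### A.2 One step

Suppose $t$ is regular. Write $G=G_t$ and $\hat G=(K_t-Q)^{-1}$. Then $\hat G\succ0$ and

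$$\|\hat G-G\|\le CL^2/M,\qquad \|\hat G-G-GQG\|\le CL^3/M^2.\tag{14}$$

Call the next sample *good* if

$$\|U^\top\hat G^jU-\mathcal T(\hat G^j)\|\le\iota L^2\quad(j=1,2),\qquad \|\Omega^\top\hat GU\|_2^2\le\iota L^2.$$

For the first two conditions, apply Hanson–Wright on a net of $9^n$ unit vectors. They fail with probability at most $C9^n\exp(-N\iota^2/C)$. The last quantity is a nonnegative Gaussian quadratic form with mean at most $CL^2N^{-\epsilon}$. So a sample is bad with conditional probability at most $\exp(-N^\beta)$, for some $\beta>0$.

For a good sample, $\mathcal E=U^\top\hat GU-g$ satisfies $\|\mathcal E\|\le e_t+C\iota L^2$. Since $F\succeq-(1-\delta)/g$, it follows that $K_{t+1}\succ0$. The identity $1+(g+\mathcal E)F=(1+\mathcal Ef)(1+gF)$ and Woodbury's formula give

$$G_{t+1}=\hat G-R,\qquad R=\hat GU\Phi U^\top\hat G,\qquad \Phi=f(1+\mathcal Ef)^{-1}.$$

The matrix $\Phi$ is symmetric, and $\Phi-f=-f(1+\mathcal Ef)^{-1}\mathcal Ef$. Hence

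$$\pm(\Phi-f)\preceq2\|\mathcal E\|f^2,\qquad \Phi^2\preceq(1+C\|\mathcal E\|)f^2.\tag{15}$$

Also $\|U^\top\hat G^2U\|\le\gamma_t+C\iota L^3$. Therefore

$$\|R\|\le C,\qquad \|R\|_1\le C\sqrt n\,\|f\|_2,\qquad R^2\preceq(\gamma_t+CL^{-4})\,\hat GUf^2U^\top\hat G.\tag{16}$$

We freeze the process at the first irregular time, or just before the first bad sample. Let $\Delta$ be the increment of the frozen process and $\mathbb E_t$ the conditional expectation. Then $\|\Delta\|\le C$.

In $\mathbb E_t\Delta$, the term $GQG$ from (14) cancels the leading term $\hat GQ\hat G$ of the mean of $R$. Bad samples contribute less than any power of $N$. Since $\mathbb E[Uf^2U^\top]=\tilde B_2/M$, equations (14)–(16) give

$$\pm\mathbb E_t\Delta\preceq\frac CM\big(e_tG^2+\iota L^4\big),\qquad\text{so}\qquad \|\mathbb E_t\Delta\|\le\frac{C}{ML^2},\tag{17}$$

$$\mathbb E_t\Delta^2\preceq\frac1M\big(\gamma_t\,G\tilde B_2G+CL^{-2}\big).\tag{18}$$

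In (18), the terms of $\Delta^2$ containing $\hat G-G$ have mean $O(L^4/M^2)$.

### A.3 The process is never frozen

**Fluctuations.** By (13), (14) and (16), the increments of $\mathcal T(G_t)$ and $\mathcal T(G_t^2)$ have norm at most

$$CL^3/M+CL\sqrt n\,\|f\|_2/N.$$

We have $\|f\|_2\le C\sqrt n$, and $M\mathbb E\|f\|_2^2\le CnN$ by (A1).

For $\Omega^\top G_t\Omega$, goodness gives $\|\Omega^\top R\Omega\|\le C\iota L^2$ and

$$(\Omega^\top R\Omega)^2\preceq C\iota L^2\,\Omega^\top\hat GUf^2U^\top\hat G\Omega.$$

The right side has conditional mean of norm at most $C\iota L^4/M$.

Thus the martingale parts of all three processes have increments and quadratic variation at most $C\iota L^6=CL^{-14}$. By Freedman's inequality they stay below $L^{-6}$, except with probability smaller than any power of $N$. We work on this event.

**The first trace.** Applying $\mathcal T$ to (17) yields

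$$e_t\le CL^{-6}+\frac CM\sum_{s<t}e_s.$$

By Gronwall's inequality, $e_t\le CL^{-6}<L^{-4}$.

**The second trace.** The increment of $G^2$ is $G\Delta+\Delta G+\Delta^2$. By (13) and (A1), $\|\mathcal T(G\Pi G)\|\le CL^2N^{-\epsilon}$. Hence (17), (18) and (A3) give

$$\gamma_t\le g+o(1)+\frac{1-\delta}{gM}\sum_{s<t}\gamma_s^2.$$

Comparison with the equation $\dot\gamma=(1-\delta)\gamma^2/g$ on $[0,1]$ shows that $\gamma_t\le g/\delta+o(1)$.

**The norm.** For $j\ge2$ and nonnegative exponents $k_i$ with sum $s$,

$$\big|\operatorname{Tr}(G^{k_1}\Delta\cdots G^{k_j}\Delta)\big|\le\|\Delta\|^{j-2}\operatorname{Tr}(G^s\Delta^2).\tag{19}$$

To see this, apply the three-lines theorem successively to pairs of exponents. This reduces the claim to the case where one exponent has real part $s$ and the others are purely imaginary. Imaginary powers of $G$ are unitary. Splitting $G^s$ into two halves, cyclicity and Cauchy–Schwarz then give the bound $\|\Delta\|^{j-2}\|G^{s/2}\Delta\|_2^2$.

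Fix an integer $k\ge2$ and expand $\operatorname{Tr}(G+\Delta)^k$. Bound the linear term by (17), and the remaining terms by (18) and (19). Since $\operatorname{Tr}G^i\le nN+\operatorname{Tr}G^k$ for $0\le i\le k$,

$$\mathbb E_t\operatorname{Tr}(G+\Delta)^k\le\operatorname{Tr}G^k+\frac{C_k}M\big(nN+\operatorname{Tr}G^k\big).$$

The frozen process therefore satisfies $\mathbb E\operatorname{Tr}G_M^k\le C_knN$, with a new constant $C_k$. The probability of stopping because $\|G_t\|>L$ is at most $C_knN/L^k$, and $k$ is arbitrary.

**Conclusion.** With failure probability smaller than any power of $N$, all times are regular and all samples are good. This proves positivity and the first part of (11). The second part follows because $\Omega^\top G_t\Omega$ has total drift $O(L^{-2})$ and fluctuations at most $L^{-6}$.

Finally, $K_{M-1}-Q=A^{-1/2}(H^{(M)}-Z)A^{-1/2}$. The bound on $\mathcal E$ at the last step is therefore (12) for $\mu=M$. Exchangeability and a union bound give it for every $\mu$. ∎

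## B Computations for the Network

Write $q=p^*$ and $\xi=\sqrt Nx$. Passing to subsequences, we may assume one of two cases.

- **Matrix case: $p<q\log^2N$.** By (2), $p\le N^{1/2-\epsilon}\log^2N$. We apply Proposition 3 to (1), with $n=p$.
- **Scalar case: $p\ge q\log^2N$.** We first study
$$H_\infty=\sum_\mu\frac{1-y^\mu}{a+y^\mu}\,x^\mu x^{\mu\top},$$
with $n=1$ and $P$ projecting onto the teacher span. In this appendix and the next, $H$ then means $H_\infty$. We set $\hat y=1$ and omit all student nodes and all terms involving $h$. Appendix D returns to the true Hessian.

### B.1 Orthonormal nodes and extreme weights

W.h.p. the Gram matrix of the normalized nodes is within

$$\eta_0=C\sqrt{(n+q+\log N)/N}$$

of the identity. We condition on such nodes. Orthonormalize the teacher nodes, then project the student nodes off their span and orthonormalize those. This changes the normalized weight matrices by $O(\eta_0)$ in norm, and preserves both the teacher span and the total span. A subscript $0$ denotes this orthonormal model, in which $\hat y_0$ and $y_0$ are independent normalized chi-square variables.

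Write $\hat y=\xi^\top S\xi$ and $y=\xi^\top S^*\xi$. The matrices $S,S^*,S_0,S_0^*$ have unit trace and norm at most $C/q$. The differences $S-S_0$ and $S^*-S_0^*$ have norm at most $C\eta_0/q$ and Frobenius norm at most $C\eta_0/\sqrt q$. Hence, for $Y=(\hat y,y)$ and every fixed $k$,

$$\mathbb EY=\mathbb EY_0=(1,1),\qquad \|Y-(1,1)\|_{L^k}\le\frac{C}{\sqrt q},\qquad \|Y-Y_0\|_{L^k}\le\frac{C\eta_0}{\sqrt q}.\tag{20}$$

**Lemma 4.** *Both $\min_\mu c^\mu$ and $\min_\mu\lambda_{\min}(F^\mu)$ converge to $-\kappa$.*

*Proof.* By Hanson–Wright, $\max_\mu|Y^\mu-Y_0^\mu|\le C\eta_0\log N\to0$ w.h.p. The functions $\log(1+c)$ and $\log(1+c_1)$ are Lipschitz in $Y$. So it suffices to treat the orthonormal model. The two minima coincide unless $p=1$, which forces $\ell=\infty$.

If $\ell=0$, concentration gives $\max_\mu|Y_0^\mu-(1,1)|\to0$.

If $\ell=\infty$, then $\mathbb P(y_0>t,\ \hat y_0\le2)\ge e^{-C_tq}\gg1/M$ for every $t$. Such samples occur w.h.p., and their $c$ and $c_1$ approach $-1$ as $t\to\infty$. Also $c>-1$ always.

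If $0<\ell<\infty$, then $\log M/q\to\ell$. By Cramér's theorem, $Y_0$ satisfies a large deviation principle at speed $q$, with the good convex rate function $\frac12[J(t)+J(\hat t)/r]$. The closed set $\{c\le-\kappa-\eta\}$ has rate greater than $\ell$, so w.h.p. no sample falls in it. The open set $\{c<-\kappa+\eta\}$ contains a point of rate less than $\ell$, so w.h.p. some sample falls in it. ∎

Fix $g<g_-$, and choose $\kappa<\kappa_1<\kappa_2<1/g$. Let $\chi\ge-\kappa_2$ be a smooth nondecreasing function equal to the identity on $[-\kappa_1,\infty)$. Replace the term $cI$ in $F$ by $\chi(c)I$. By Lemma 4, w.h.p. this changes no sample. Now $1+gF\succeq1-g\kappa_2>0$, and

$$f=\phi I+\psi\,\frac{hh^\top}p,\qquad \phi=\frac{\chi(c)}{1+g\chi(c)},$$

$$\psi=\frac{2}{(a+y)\,(1+g\chi(c))\,\big(1+g\chi(c)+2g\hat y/(a+y)\big)}.$$

The derivatives of $1+c=(a+\hat y)/(a+y)$ are $O(1+c)$, while $1+g\chi(c)\ge(1+c)/C$. It follows that $\phi$ has bounded derivatives up to order three on $[0,\infty)^2$. Likewise $\sqrt\psi$ and $\psi\hat y$ are bounded and Lipschitz. Also $\phi(1,1)=0$.

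### B.2 The limiting functions

With $\operatorname{tr}=n^{-1}\operatorname{Tr}$, define

$$z_N=-\frac1g+\alpha\mathbb E\operatorname{tr}f_0,\qquad \theta_N=\frac1g+\alpha\mathbb E[(y_0-1)\operatorname{tr}f_0],\qquad \sigma_N^2=\alpha\mathbb E\operatorname{tr}f_0^2.$$

We claim that

$$z_N\to z(g),\qquad \theta_N\to\theta(g),\qquad \sigma_N^2\to\sigma^2:=g^{-2}-z'(g).\tag{21}$$

For fixed $q$, the function $\chi$ is inactive and (21) follows by dominated convergence.

For $q\to\infty$, we have $\alpha\operatorname{Var}y_0\to\tau$, $\alpha\operatorname{Var}\hat y_0\to\tau r$ and $\alpha/p\to\tau r/2$. At $Y=(1,1)$,

$$\phi_{\hat y}=-\phi_y=\frac1{1+a},\qquad \phi_{yy}=\frac{2-2g}{(1+a)^2},\qquad \phi_{\hat y\hat y}=\frac{-2g}{(1+a)^2},\qquad \psi=\frac2{1+a+2g}.$$

Now use $\operatorname{tr}f=\phi+\psi\hat y/p$ and

$$f^2=\phi^2I+\psi\,(2\phi+\psi\hat y)\,hh^\top/p.\tag{22}$$

Taylor expansion, whose third-order remainder contributes $O(q^{-1/2})$, gives (5) and

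$$\sigma_N^2\to\frac{\tau(1+r)}{(1+a)^2}+\frac{2\tau r}{(1+a+2g)^2}.\tag{23}$$

This equals $g^{-2}-z'(g)$, which proves (21).

### B.3 Checking the hypotheses

Fix $\vartheta<\theta(g)$ and take $Z=z_NI+\vartheta P$. Let $\Pi$ project onto $\mathbb R^n\otimes(\text{span of all nodes})$. We call the complement of its range the *bulk sector*.

**The orthonormal model.** By sign symmetry, $A_0=B_0-Z$ preserves the bulk, teacher and student sectors. By rotational symmetry, it equals $1/g$ on the first and $\theta_N-\vartheta$ on the second.

On the student sector, drop the nonnegative term involving $\psi$. This gives $B_0\succeq\alpha\mathbb E[\phi\hat y]$ there. The chi-square identity

$$\mathbb E[(\hat y-1)\phi]=\frac2p\,\mathbb E[\hat y\,\phi_{\hat y}]$$

then shows that, on this sector,

$$A_0\succeq\frac1g+\frac\alpha p\,\mathbb E\big[\hat y\,(2\phi_{\hat y}-\psi)\big].$$

When $c\ge-\kappa_1$, we have $2\phi_{\hat y}=2/[(a+y)(1+gc)^2]\ge\psi$. The complementary event is empty if $\kappa=1$, and has vanishing probability otherwise. So $A_0\succeq1/g-o(1)$ on the student sector. Altogether, $A_0\succeq1/C$.

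**Comparison with the true nodes.** Identify vectors with $n\times N$ matrices $V$, and write $B=B'+B''$, where

$$B'=I_n\otimes\alpha\mathbb E[\phi\,\xi\xi^\top],\qquad \langle V,B''V\rangle=\frac\alpha p\,\mathbb E\big[\psi\,(h^\top V\xi)^2\big].$$

Expand $\phi$ around $(1,1)$. The linear terms have mean zero, so (20) gives $\alpha|\mathbb E\phi|\le C$ and $\alpha|\mathbb E\phi-\mathbb E\phi_0|\le C\eta_0$. Gaussian integration by parts gives

$$\mathbb E[\phi\,\xi\xi^\top]=\mathbb E\phi+2S\,\mathbb E[\phi_{\hat y}\xi\xi^\top]+2S^*\,\mathbb E[\phi_y\xi\xi^\top].$$

For any scalar random variable $\varphi$,

$$\|\mathbb E[\varphi\,\xi\xi^\top]\|\le\sqrt3\,\|\varphi\|_{L^2}.\tag{24}$$

Hence $\|B'\|\le C$ and $\|B'-B_0'\|\le C\eta_0$.

If $\|V\|_2=1$, Gaussian quadratic-form bounds give

$$\|h^\top V\xi\|_{L^4}\le C\sqrt p,\qquad \|(h-h_0)^\top V\xi\|_{L^2}\le C\eta_0\sqrt p.$$

Since $\sqrt\psi$ is bounded and Lipschitz, and $\alpha/p\le C$,

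$$\big|\langle V,B''V\rangle^{1/2}-\langle V,B_0''V\rangle^{1/2}\big|\le C\eta_0\sqrt p.$$

Also $B_0''\preceq A_0+C\preceq CA_0$. With $\eta_1=\eta_0\sqrt n$, we conclude that

$$(1-C\eta_1)A_0\preceq A\preceq(1+C\eta_1)A_0.\tag{25}$$

In both cases, $\eta_1$ and $(\operatorname{rank}\Pi)/N$ are bounded by a negative power of $N$. Inverting (25) proves (A2), with a smaller $\epsilon$, and gives

$$PA^{-1}P=(\theta(g)-\vartheta)^{-1}P+o(1).\tag{26}$$

**The second moment.** By (20) and (22), comparison with the orthonormal model gives $\|\alpha\mathbb Ef^2-\sigma_N^2\|\to0$. This completes (A1).

Since $\psi\hat y$ is bounded, $f^2\preceq2\phi^2+C\psi hh^\top/p$. Moreover $\alpha\|\phi^2\|_{L^2}\le C$ by (20). Using (24), we obtain

$$B_2\preceq C+CB''\preceq CA.$$

The matrix $F$ is independent of the component of $x$ orthogonal to all the nodes. So $A$ and $B_2$ preserve the bulk sector, where $A=1/g+o(1)$ and $B_2=\sigma^2+o(1)$. Finally, $g^2\sigma^2=1-g^2z'(g)<1$. This proves (A3).

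Proposition 3 therefore applies, and in particular w.h.p.

$$H\succeq z(g)+\vartheta P-o(1)\qquad\text{for each fixed }g<g_-\text{ and }\vartheta<\theta(g).\tag{27}$$

## C Derivation of the Edge, the Outliers and the Overlap

We now prove Theorem 1, with $nq$ in place of $pp^*$.

### C.1 Below the threshold

Suppose $\theta(g_-)>0$. Taking $\vartheta=0$ in (27) and letting $g\uparrow g_-$ gives $\lambda_{\min}\ge\lambda_--o(1)$. There are two cases for the reverse inequality.

**Collective edge: $g_-<1/\kappa$.** Here $z'(g_-)=0$. Suppose that $\lambda_{\min}\ge\lambda_-+\eta$ with nonvanishing probability. For $g_1<g_2<g_-$, the resolvent identity and (11) give

$$g_2-g_1\le\frac{z(g_2)-z(g_1)}{\eta^2}.$$

Thus $z'\ge\eta^2$ on $(0,g_-)$, a contradiction.

**Extreme-sample edge: $g_-=1/\kappa$.** By Lemma 4, w.h.p. there are a sample $\mu$ and a unit vector $w$ with $F^\mu w=tw$, where $t=-\kappa+o(1)<0$. For this sample $\hat y<y$, so $\|F^\mu\|\le2$. Put

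$$v=(H^{(\mu)}-z_N)^{-1}(w\otimes x^\mu),$$

and let $\Gamma=g+o(1)$ be the matrix in (12), with $\vartheta=0$. Then

$$v^\top(H-z_N)v=w^\top\Gamma w+w^\top\Gamma F^\mu\Gamma w=g+g^2t+o(1),$$

$$|v|\ge\frac{w^\top\Gamma w}{|x^\mu|}=g+o(1).$$

Hence $\lambda_{\min}\le z(g)+1/g-\kappa+o(1)$. Letting $g\uparrow1/\kappa$ proves the bound.

Now let $v$ be a unit vector with $v^\top Hv\le\lambda_-+o(1)$. By (27),

$$\theta(g)\,m^2(v)\le\lambda_--z(g)+o(1).$$

Letting $g\uparrow g_-$ gives $m^2(v)\to0$.

### C.2 Above the threshold

Suppose $\theta(g_-)<0$. Taking $g\uparrow g_*$ and $\vartheta=0$ in (27) gives $\lambda_{\min}\ge\lambda_*-o(1)$. Restricting (27) to $\ker P$, with $g$ close to $g_-$, shows that at most $nq$ eigenvalues lie below $\lambda_--\eta$.

Next take $g\in(g_*,g_-)$ and $\vartheta<\theta(g)<0$, and put $X=(H-z_N-\vartheta P)^{-1}$. For $w$ in the range of $P$, equations (11) and (26) give, uniformly in $w$,

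$$(Xw)^\top(H-z_N)(Xw)=w^\top Xw+\vartheta|PXw|^2=\Big[\frac{\theta(g)}{(\theta(g)-\vartheta)^2}+o(1)\Big]|w|^2.$$

This is negative for $w\ne0$. So at least $nq$ eigenvalues lie below $z(g)+o(1)$. Letting $g\downarrow g_*$ locates the outliers.

Finally, if $v^\top Hv\le\lambda_*+o(1)$, then (27) gives

$$\theta(g)\,m^2(v)\le z(g_*)-z(g)+o(1)\qquad\text{for every fixed }g<g_-.$$

For $g<g_*$ this bounds $m^2(v)$ from above, and for $g>g_*$ it bounds it from below. Both bounds tend to $-z'(g_*)/\theta'(g_*)$ as $g\to g_*$.

## D Very Wide Students

It remains to pass from $H_\infty$ to the true Hessian when $p\ge q\log^2N$. Write

$$H=I_p\otimes(H_\infty+D)+H_+,$$

where

$$D=\sum_\mu\zeta^\mu x^\mu x^{\mu\top},\qquad \zeta=\frac{\hat y-1}{a+y},\qquad H_+=\frac2p\sum_\mu\frac{h^\mu h^{\mu\top}\otimes x^\mu x^{\mu\top}}{a+y^\mu}\succeq0.$$

**The matrix $D$ is negligible.** Let $p'=\min(p,N)$, so that $p'\ge q\log^2N$ for large $N$. W.h.p. $\|S\|\le C/p'$, and then $\|S\|_2^2\le C/p'$. By Hanson–Wright,

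$$|\hat y-1|\le\Lambda:=C\sqrt{\log N/p'}$$

except with probability $N^{-10}$. Setting $\zeta=0$ on the exceptional event changes no sample w.h.p. By (24), it changes $\mathbb ED$ by $o(1)$.

Bernstein's inequality on a net of $9^N$ unit vectors then gives, w.h.p.,

$$\|D-\mathbb ED\|\le C\Lambda(\sqrt\alpha+1)+o(1)\to0.$$

For the mean, use

$$\zeta=\frac{\hat y-1}{1+a}+O\big(|\hat y-1|\,|y-1|\big),\qquad \mathbb E[(\hat y-1)\xi\xi^\top]=2S.$$

Together with (24), this gives $\|\mathbb ED\|\le C\big(q/p'+\sqrt{q/p'}\big)\to0$. Since $H_+\succeq0$, inequality (27) holds for $H$.

**The matrix $H_+$ lifts few low eigenvalues.** W.h.p. $\max_\mu\hat y^\mu\le2$ and $\|\sum_\mu x^\mu x^{\mu\top}\|\le C\alpha$. For any subspace $\mathcal V\subset\mathbb R^N$, the compression of $H_+$ to $\mathbb R^p\otimes\mathcal V$ then has trace at most $C\alpha\dim\mathcal V$. Its mean eigenvalue is at most $C\alpha/p\to0$. So all but a vanishing fraction of its eigenvalues are $o(1)$.

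Take $\mathcal V$ to be spanned by a lowest eigenvector of $H_\infty$ in case (a), and by its $q$ outlier eigenvectors in case (b). The min–max principle gives the required upper bounds on the eigenvalues of $H$. The overlap statements follow from (27) as in Appendix C. This completes the proof of Theorem 1. ∎

## E Computation of the Thresholds

**Monotonicity.** The function $1-g^2z'(g)=g^2\sigma^2$ increases strictly from zero. For (4), this holds because $(gt/(1+gt))^2$ increases with $g$ for each $t\neq0$ in the allowed range. For (5), it is immediate from (23). So $0<g_-<\infty$, and $z'>0$ on $(0,g_-)$.

In (4), $\theta'=-z'-\alpha\mathbb E[y\operatorname{tr}f^2]<0$ on this interval. In (5), $\theta'=-g^{-2}$. In both cases $\theta(0^+)=+\infty$.

**Proof of Theorem 2 for $p^*\to\infty$.** The zero of $\theta$ is $g_*=(1+a)/\tau$. By (23),

$$-\frac{z'(g_*)}{\theta'(g_*)}=g_*^2z'(g_*)=\mathsf m^2(\tau,r).$$

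This function runs from $-\infty$ to $1$. Its derivative is

$$\partial_\tau\mathsf m^2=\frac{1+r}{\tau^2}+\frac{2r(\tau-2)}{(\tau+2)^3}.$$

It is positive, because $2\tau^2(2-\tau)<(\tau+2)^3$ for all $\tau>0$.

Now $g_*<g_-$ holds exactly when $g_*<1/\kappa$ and $z'(g_*)>0$, that is, when $\tau>(1+a)\kappa$ and $\tau>\tau_0(r)$. If either inequality is strictly reversed, then $g_*>g_-$ and $\theta(g_-)>0$. This proves (7).

**Proof of Theorem 2 for fixed $p^*$.** Here $r=0$ and $\kappa=1$, so (7) reads $\tau_{\rm BBP}=1+a$. We have

$$\bar f=\frac{1-y}{d(y)},\qquad d(y)=a+g+(1-g)y>g.$$

At $g=1$ this gives $g^2\sigma^2=\tau/(1+a)^2$ and $\theta=1-\tau/(1+a)$. So if $\tau\le(1+a)^2$, then $g_-=1$, and $\theta(g_-)$ has the sign of $1+a-\tau$.

If $\tau>(1+a)^2$, then $g_-<1$ and $g_-^2\sigma^2=1$. At $g=g_-$,

$$g\,\theta(g)=1-\alpha g\,\mathbb E\frac{(y-1)^2}{d(y)}<1-\alpha g^2\,\mathbb E\frac{(y-1)^2}{d(y)^2}=0.$$

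Hence case (b) holds for every $\tau>1+a$. ∎

Equations (8) and (9) follow from (3) and (7) at $r=0$. Equation (10) is the condition $\mathsf m^2(1+a,r)>0$.
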